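\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newcommand{\pr}{\noindent{\em Proof: }}
\newcommand{\epr}{\hfill\rule{2mm}{3mm}\par\medskip}
\newcommand{\parc}{\mathbin{\bindnasrepma}}
\newcommand{\oc}{{!}}
\newcommand{\wn}{{?}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\LL}{\mbox{MELL$_\omega$+MIX}}

\title{Games and Full Completeness for Higher-Order Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a game semantics for Classical Linear Logic with multiplicatives,
exponentials, impredicative quantifiers of all finite orders, and the MIX
rule. The semantics is fully and faithfully complete at every sequent: up
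to Player's choice of copy indices, uniform winning strategies correspond
bijectively to cut-free proof nets, and relational composition of strategies
corresponds to cut elimination. This carries the theorem of Abramsky and
Jagadeesan for the multiplicatives to a logic which interprets System
$F_\omega$, and in which the additives are definable. Strategies are not
assumed to be finite, computable, sequential or innocent. The central notion
is a winning condition under which Player may use a name only while Opponent
is showing it. Axiom links, exponential boxes and the eigenvariable condition
are all recovered from this condition and uniformity.
\end{abstract}

\tableofcontents

\section{Introduction}

Abramsky and Jagadeesan~\cite{AJ94} called a model {\em fully complete} if
all its morphisms come from proofs. For Multiplicative Linear Logic with MIX
they obtained the strongest form of this property, a bijection between
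strategies and cut-free proof nets. They also outlined a semantics for the
exponentials, and announced one for quantifiers of second and higher order.
It is with these connectives that Linear Logic has its computational power,
and one would like to know whether its proofs can still be characterised
semantically. Three things stand in the way.
\begin{itemize}
\item An exponential box is a global constraint. A strategy may look like a
correct multiplicative net in every single play and yet fit no arrangement
of boxes.
\item An impredicative quantifier may be instantiated with a larger formula.
The induction on sequents which drives the multiplicative proof is therefore
unavailable. For second-order Linear Logic, the full completeness results we
know of concern affine or polarised fragments~\cite{MO01,Gir01}.
\item Sequential strategies record more than proof nets do. Melli\`es' fully
complete model of propositional Linear Logic~\cite{Mel05} is accordingly
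obtained as a quotient of a polarised one.
\end{itemize}
We give a model which overcomes all three.

\subsection{Overview of Results}

A position of a formula is a finite tree which unfolds it completely.
Opponent chooses the instances of $\forall$, the copies of $\oc$, and a token
at each negative literal; Player makes the dual choices. We impose three
conditions on a set of positions.
\begin{description}
\item[Strategy:] it contains exactly one outcome for each behaviour of
Opponent.
\item[Uniform:] it is closed under substitution for the names occurring in
moves.
\item[Winning:] in whatever order Opponent visits the components of the
tensors, Player can make her moves without remembering any name.
\end{description}
None of these mentions links or boxes, or asks for a finite description.
Write \LL\ for the logic of the abstract.

\begin{theorem}\label{intro}
Proofs of \LL\ denote uniform winning strategies. For every sequent, this
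induces a bijection between its cut-free proof nets and its uniform winning
strategies up to reindexing. Strategies compose as relations, and the
bijection takes cut elimination to composition.
\end{theorem}

The precise statements are Theorems~\ref{full} and~\ref{cat}. They also hold
for the second-order system. As in~\cite{AJ94}, MIX is part of the logic.
Additives and units are treated through their second-order definitions, not
as primitives.

The main new step is the recovery of boxes. Opponent opens three copies of
every $\oc$ and visits them in order. Anything outside a box which one copy
uses is, by uniformity, used by the first and the last copy. It must
therefore stay open throughout the middle one. Keeping only the middle
copies, we obtain a play which respects all the boxes at once.

Section~\ref{logic} fixes the logic, and Section~\ref{model} defines the
semantics and proves it sound. Section~\ref{completeness} proves full
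completeness. The only result it imports is sequentialisation for MLL+MIX.
Section~\ref{additives} deals with additives and units, and
Section~\ref{related} with earlier work.

\section{MELL$_\omega$+MIX}\label{logic}

{\em Kinds} are given by $\kappa::=o\mid\kappa\to\kappa$. {\em Constructors}
$M,N$ are the simply typed $\lambda$-terms over kinded variables $X,Y$, which
we call {\em type names}, and the constants $\otimes$, $\parc$, $\oc$, $\wn$,
$(\cdot)^\perp$, $\forall_\kappa$, $\exists_\kappa$. They are taken modulo
$\beta\eta$, involutivity of negation and the De Morgan laws, and are always
written in normal form. {\em Formulas} $A,B$ are the constructors of kind
$o$. Thus a formula is a literal $\alpha$ or $\alpha^\perp$, where
$\alpha=XM_1\cdots M_n$ is an {\em atom}, or it begins with one of the six
connectives. The second-order system MELL$_2$+MIX is obtained by allowing
type names of kind $o$ only; everything below applies to it unchanged.

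\begin{center}
\renewcommand{\arraystretch}{2.5}
\begin{tabular}{||l|ccc||}\hline
Identity, Cut &
$\dfrac{}{\vdash A^\perp,A}$ &
$\dfrac{\vdash\Gamma,A\quad\vdash\Delta,A^\perp}{\vdash\Gamma,\Delta}$ &\\[1ex]\hline
Mix0, Mix &
$\dfrac{}{\ \vdash\ }$ &
$\dfrac{\vdash\Gamma\quad\vdash\Delta}{\vdash\Gamma,\Delta}$ &\\[1ex]\hline
Tensor, Par &
$\dfrac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}$ &
$\dfrac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parc B}$ &\\[1ex]\hline
Exists, Forall &
$\dfrac{\vdash\Gamma,A[M/X]}{\vdash\Gamma,\exists X.A}$ &
$\dfrac{\vdash\Gamma,A}{\vdash\Gamma,\forall X.A}$ &
($X$ not free in $\Gamma$)\\[1ex]\hline
Dereliction, Promotion &
$\dfrac{\vdash\Gamma,A}{\vdash\Gamma,\wn A}$ &
$\dfrac{\vdash\wn\Gamma,A}{\vdash\wn\Gamma,\oc A}$ &\\[1ex]\hline
Weakening, Contraction &
$\dfrac{\vdash\Gamma}{\vdash\Gamma,\wn A}$ &
$\dfrac{\vdash\Gamma,\wn A,\wn A}{\vdash\Gamma,\wn A}$ &\\[1ex]\hline
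\end{tabular}
\end{center}

Sequents are families of occurrences, so Exchange is implicit. A proof is
{\em normal} if it is cut-free and its Identities are atomic. We state our
results for closed sequents; a sequent $\Gamma(\vec X)$ is represented by
$\forall\vec X.{\parc}\Gamma$, which has the same proof nets. In a proof of a
closed sequent we assume that eigenvariables are distinct, and that every
free type name is the eigenvariable of a rule further down. (Any other name
can be replaced by a closed constructor.)

\subsection{Proof nets}

We use the usual nets with $n$-ary $\wn$-links, and with no boxes for
quantifiers~\cite{Gir87,Gir91}. Say that a Dereliction {\em flows into} an
occurrence of $\wn A$ if its principal formula reaches that occurrence through
contexts and Contractions.

Tracing the conclusions of a normal proof upwards gives a forest. A
multiplicative node has two children. A quantifier node has one, and is
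labelled with its eigenvariable or witness. An exponential node is called a
{\em cell}, and its children are called {\em copies}. A cell $\oc A$ has one
copy, created by its Promotion. A cell $\wn A$ has an unordered family of
copies, one created by each Dereliction flowing into it. Every copy has a
single child $A$. The Identities pair off the literals. The {\em box} of a
Promotion consists of its own copy, the copies created by Derelictions above
it, and all descendants of these.

\begin{df}
The {\em proof net} of a normal proof is its forest, with the pairing and the
boxes, up to isomorphism and renaming of eigenvariables.
\end{df}

\subsection{Normalisation}

We need normalisation for this particular calculus, and include a proof by
Girard's reducibility method~\cite{Gir87}. Let $\leadsto$ be the preorder
generated by the following steps, applied to arbitrary subproofs.
\begin{description}
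\item[(r1)] The key steps: Tensor against Par, Exists against Forall, and
Promotion against Dereliction, Weakening or Contraction.
\item[(r2)] Moving a cut above a rule, possibly another cut, whose context
contains the cut formula. A cut moves above a Promotion only if its other
premise ends in the Promotion introducing the cut formula.
\item[(r3)] Deleting or inserting a cut with an Identity.
\item[(r4)] Expanding a non-atomic Identity by one connective.
\end{description}

\begin{proposition}\label{norm}
Every proof $\pi$ is {\em normalisable}: $\pi\leadsto\nu$ for some normal
$\nu$.
\end{proposition}
\pr A {\em pointed proof} of $A$ is a proof of some $\vdash\Gamma,A$, not
necessarily closed, with $A$ marked. Pointed proofs of $A$ and $A^\perp$ are
orthogonal if their cut is normalisable. A {\em candidate} over $A$ is a set
$C=C^{\perp\perp}$ of pointed proofs of $A$ such that $C$ and $C^\perp$ both
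contain the Identity. By (r3) its members are normalisable. By (r3) and (r4),
the set of all normalisable pointed proofs is a candidate. A candidate over
$M:\kappa\to\kappa'$ is a function taking each $N:\kappa$, with a candidate
over $N$, to a candidate over $MN$. So every constructor has a candidate.

Let $\xi$ assign to each type name a constructor and a candidate over it. We
define a candidate $|M|_\xi$ over $M\xi$. Names, abstraction and application
are interpreted in the evident way, and negation by orthogonality. The sets
$|A\otimes B|_\xi$, $|\oc A|_\xi$ and $|\exists X.A|_\xi$ are the
biorthogonals of the following {\em generators}, respectively: Tensors of
members of $|A|_\xi$ and $|B|_\xi$; Promotions of members of $|A|_\xi$; and
Exists rules with witness $N$ applied to members of
$|A|_{\xi[X\mapsto(N,C)]}$, for any $N$ and $C$. The other connectives are
interpreted by duality. This interpretation respects the equations between
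constructors, and commutes with substitution.

These sets are candidates. Generators are normalisable, so the Identity is
orthogonal to them. Now let $\rho$ be orthogonal to all generators. For
$\otimes$ and $\exists$, the expanded Identity is a generator followed by a
Par or a Forall with fresh eigenvariable, and that last rule commutes with
the cut against $\rho$. For $\oc$, a Dereliction on the unmarked formula of
the Identity lies in $|A|_\xi$ by the same commutation, so the expanded
Identity is itself a generator.

We claim that if $\pi$ proves $\vdash A_1,\dots,A_n$ and
$\rho_i\in|A_i|_\xi^\perp$, then the cut of $\pi\xi$ with all the $\rho_i$ is
normalisable. Equivalently, for any one $j$, cutting with the $\rho_i$ for
$i\neq j$ gives a member of $|A_j|_\xi$. So we may take $\rho_i$ to be a
generator whenever $A_i$ begins with $\parc$, $\wn$ or $\forall$. We argue by
induction on $\pi$. Identity and Cut follow from the definition of
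orthogonality, and Mix0 is trivial. For Mix, move the cuts into the premises.
For Tensor, Exists and Promotion, move the cuts on the context into the
premises; by the induction hypothesis the result is a generator. For Par,
Forall, Dereliction, Weakening and Contraction, apply the key step and then
the induction hypothesis.

Finally, let $\xi$ send each name to itself with any candidate, let the
$\rho_i$ be Identities, and use (r3). \epr

\section{The Game Semantics}\label{model}

\subsection{Basic Notions}

\subsubsection{Games}

Fix an infinite set $T$ of {\em tokens} and an infinite set of {\em index
names} $x,y$. {\em Indices} are the terms $t::=x\mid n\mid\langle
t,t\rangle$, with $n\in\omega$.

\begin{df}
The sets of {\em positions} are the least solution of
\begin{align*}
\Pos(\alpha)=\Pos(\alpha^\perp)&=T,\\
\Pos(A\otimes B)=\Pos(A\parc B)&=\Pos(A)\times\Pos(B),\\
\Pos(\oc A)=\Pos(\wn A)&=\{\text{finite partial functions from indices to }\Pos(A)\},\\
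\Pos(\forall X.A)=\Pos(\exists X.A)&=\{(M,p)\mid p\in\Pos(A[M/X])\}.
\end{align*}
A position of a sequent consists of a position of each of its formulas.
\end{df}

We draw a position as a finite forest, in the same way as a proof net. A cell
has one copy for each index in the domain of its function. Certain nodes are
{\em moves}, and moves {\em mention} names:
\begin{center}
\begin{tabular}{||l|l|l|l||}\hline
$O$-move & $P$-move & Value & Names mentioned\\ \hline
leaf $\alpha^\perp$ & leaf $\alpha$ & a token $a$ & the {\em token name} $(\alpha,a)$\\ \hline
$\forall$-node & $\exists$-node & a constructor & its free type names\\ \hline
copy of a $\oc$-cell & copy of a $\wn$-cell & an index & its index names\\ \hline
\end{tabular}
\end{center}
The {\em address} of a node describes the path leading to it. It records the
root, the side taken at each multiplicative node, the index of each copy
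entered, and a fixed symbol for every other step. We write $S(n)$ for the set
of index names in the address of $n$. A {\em pre-position} is defined like a
position, except that copies of one cell may share an index.

\subsubsection{Strategies}

A {\em counter-strategy} $E$ assigns to every address a token, a finite set
of indices, and a constructor of each kind. At all but finitely many
addresses the constructors must be type names. (Otherwise Opponent could
instantiate $\forall X.X$ with itself for ever.) A position {\em follows} $E$
if the token at each $O$-leaf, the constructor at each $\forall$-node and the
set of indices at each $\oc$-cell are those which $E$ assigns to its address.
Every position follows some counter-strategy.

\begin{df}
A {\em strategy} for $\Gamma$ is a set $\sigma\subseteq\Pos(\Gamma)$ such
that each counter-strategy is followed by exactly one member of $\sigma$.
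\end{df}
In particular, strategies $\sigma\subseteq\tau$ are equal.

\subsubsection{Uniformity}

A {\em substitution} $\theta$ maps each type name to a constructor of the
same kind, and each token name $(\alpha,a)$ to a position of $\alpha\theta$.
Each index name is either mapped to an index or {\em erased}. To form
$p\theta$, delete every node $n$ such that $S(n)$ contains an erased name,
apply $\theta$ to the remaining constructors and indices, and replace each
literal leaf by the image of its token name. The result is a pre-position. We
call $\theta$ {\em admissible} for $p$ if it gives distinct indices to any two
remaining copies of the same $\oc$-cell.

\begin{df}
A strategy $\sigma$ for a closed sequent is {\em uniform} if
$p\theta\in\sigma$ whenever $p\in\sigma$ and $\theta$ is admissible for $p$.
\end{df}

The particular indices which Player gives to her copies should not matter.
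The {\em shadow} of a position is obtained by replacing the index of each
copy $n$ of a $\wn$-cell by the set $S(n)$. Two strategies are {\em equal up
to reindexing}, written $\sigma\approx\tau$, if they have the same set of
shadows.

\subsubsection{Winning}

Think of each node as a board which is open for an interval of time. Opponent
visits the components of a tensor one after another, in an order of his
choosing. Player has no memory, so she can use only the names he is currently
showing.

\begin{df}
A {\em schedule} for a position linearly orders the children of each
$\otimes$-node and of each $\oc$-cell. A {\em timing} for it assigns a
non-empty compact real interval $I(n)$ to each node, so that:
\begin{description}
\item[(t1)] the interval of a child lies in the interior of that of its
parent;
\item[(t2)] the children of a $\otimes$-node or $\oc$-cell have disjoint
intervals, in the scheduled order;
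\item[(t3)] each name mentioned by a $P$-move $m$ is mentioned by some
$O$-move $v$ with $I(m)\subseteq I(v)$.
\end{description}
Player {\em wins} a position if every schedule has a timing. A strategy is
{\em winning} if she wins all its positions.
\end{df}

\noindent{\bf Example: } On $X^\perp\otimes Y^\perp,\,X\otimes Y$, Opponent
schedules $X^\perp$ before $Y^\perp$, and $Y$ before $X$. Since (t3) demands
$I(X)\subseteq I(X^\perp)$ and $I(Y)\subseteq I(Y^\perp)$, Player loses.

\medskip
\noindent{\bf Example: } Consider
\[ \wn(X^\perp\parc Y^\perp\parc Z^\perp),\quad \oc X,\quad \wn Y\otimes\wn Z. \]
For each copy of $\oc X$, let Player open one copy of each $\wn$-cell and copy
the three tokens. This is uniform. Reading $\oc$ as a tensor and $\wn$ as a
par, the resulting multiplicative structures are correct for any number of
copies. But the interval of each copy of $\oc X$ has to meet both $I(\wn Y)$
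and $I(\wn Z)$, which are disjoint. So Player loses as soon as there are two
copies. This matches the fact that no box can be drawn.

\subsection{The interpretation of proofs}

An {\em indexing} of a proof attaches a distinct index name $x$ to each
Promotion, and an index $t$ to each Dereliction. The names in $t$ must belong
to Promotions below that Dereliction. A {\em valuation} $\eta$ for a subproof
assigns constructors and indices to the names of the Forall and Promotion
rules below it. The denotation $\sem\pi\eta$ is defined by the following
clauses, where $\pi_1,\pi_2$ are the premises.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|l|l||}\hline
Last rule & Elements of $\sem\pi\eta$ & where\\ \hline
Identity & $(p,p)$ & $p\in\Pos(A\eta)$\\
Cut & $(\gamma,\delta)$ & $(\gamma,p)\in\sem{\pi_1}\eta,\ (\delta,p)\in\sem{\pi_2}\eta$\\
Mix0 & $()$ & \\
Mix & $(\gamma,\delta)$ & $\gamma\in\sem{\pi_1}\eta,\ \delta\in\sem{\pi_2}\eta$\\
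Tensor & $(\gamma,\delta,(p,q))$ & $(\gamma,p)\in\sem{\pi_1}\eta,\ (\delta,q)\in\sem{\pi_2}\eta$\\
Par & $(\gamma,(p,q))$ & $(\gamma,p,q)\in\sem{\pi_1}\eta$\\
Exists $M$ & $(\gamma,(M\eta,p))$ & $(\gamma,p)\in\sem{\pi_1}\eta$\\
Forall $X$ & $(\gamma,(N,p))$ & $(\gamma,p)\in\sem{\pi_1}\eta[X\mapsto N]$\\
Dereliction $t$ & $(\gamma,\{t\eta\mapsto p\})$ & $(\gamma,p)\in\sem{\pi_1}\eta$\\
Promotion $x$ & $(\sum_{i\in J}\gamma_i,\{i\mapsto p_i\}_{i\in J})$ & $J$ finite, $(\gamma_i,p_i)\in\sem{\pi_1}\eta[x\mapsto i]$\\
Weakening & $(\gamma,\varnothing)$ & $\gamma\in\sem{\pi_1}\eta$\\
Contraction & $(\gamma,f+g)$ & $(\gamma,f,g)\in\sem{\pi_1}\eta$\\ \hline
\end{tabular}
\end{center}
Sums collect the copies of corresponding cells, so in general they yield
pre-positions. A proof is {\em well indexed} if no sum produces a repeated
index, in any subproof and under any valuation.

Every proof with atomic Identities can be well indexed. Give the $n$th
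Dereliction the index $\langle n,x_1,\dots,x_d\rangle$, where $x_1,\dots,x_d$
belong to the Promotions below it. Then $n$ separates the summands of a
Contraction, and the $x_j$ separate those of a Promotion. Other proofs are
interpreted after expanding their Identities.

\begin{proposition}\label{invariance}
If $\pi\leadsto\nu$, then for every good indexing of $\pi$ there is a good
indexing of $\nu$ with the same denotation.
\end{proposition}
\pr We carry the indices along. The key step for Dereliction $t$ against
Promotion $x$ substitutes $t$ for $x$. The expansion of an exponential
Identity uses Dereliction $x$ above Promotion $x$. It suffices to check that
each step keeps the subproof concerned well indexed, and preserves its
denotation under all valuations. Note that substitution in a proof amounts to
a change of valuation.

Suppose a Promotion is cut on its principal formula. Its set $J$ is then the
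set of indices supplied by the other premise.
\begin{itemize}
\item Against Dereliction $t$ we have $J=\{t\eta\}$, and against Weakening
$J=\varnothing$. The clauses for the reduct give the same elements.
\item Against Contraction, $J$ is the union of two sets $J_1,J_2$, which are
disjoint as the Contraction is well indexed. The reduct forms
$\sum_{J_1}\gamma_i+\sum_{J_2}\gamma_i=\sum_J\gamma_i$. This has no
repetitions, as the Promotion is well indexed.
\item Against a second Promotion, $J$ is likewise a disjoint union of sets
$J_j$, one for each copy $j$ of the latter. The reduct forms
$\sum_j\sum_{J_j}\gamma_i=\sum_J\gamma_i$.
\end{itemize}
The remaining key steps, and (r3) and (r4), are immediate from the clauses.
The remaining commutations only reorder conditions, and each sum formed after
such a step was already formed before it. \epr

\subsection{Expansions}

A pre-position is {\em generic} if the values of its $O$-moves are pairwise
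distinct tokens, type names and index names. It is {\em simple} if moreover
each $\oc$-cell has exactly one copy. In a generic pre-position we write
$v_x$ for the $O$-move with value $x$, and $c_x$ for its cell.

Let $p$ be simple, and suppose that:
\begin{description}
\item[(e1)] each name mentioned by a $P$-move $m$ is that of an $O$-move $v$
with $S(v)\subseteq S(m)$;
\item[(e2)] $x\notin S(c_x)$ for each index name $x$.
\end{description}
For $k\geq1$, the {\em expansion} $p^k$ has as nodes the pairs $(n,g)$ with
$n$ a node of $p$ and $g:S(n)\to\{1,\dots,k\}$. If $g$ has a larger domain,
$(n,g)$ means $(n,g{\upharpoonright}S(n))$. The parent of $(n,g)$ is $(n',g)$,
where $n'$ is the parent of $n$. Each $O$-move $(v,g)$ gets a fresh name. The
value of a $P$-move $(m,g)$ is that of $m$, with the name of each $v$ replaced
by the name of $(v,g)$. So $p^k$ is generic, with $k$ copies of each
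$\oc$-cell. An {\em instance} of $p$ is any $p^k\theta$ with $\theta$
admissible.

Let $\pi$ be a normal indexed proof of a closed sequent. Label the copies in
its forest by their indices, and give each Identity its own token. This
yields a simple pre-position $p_\pi$. Call $\pi$ {\em tidy} if each
Dereliction flowing into the context of a Promotion $x$ mentions $x$.

\begin{lemma}\label{instances}
Let $\pi$ be a normal indexed proof of a closed sequent.
\begin{enumerate}
\item $\pi$ is well indexed if and only if all elements of $\sem\pi$ are
positions. In that case $\pi$ is tidy.
\item If $\pi$ is tidy, then the box of Promotion $x$ is $\{n\mid x\in
S(n)\}$, and $\sem\pi$ is the set of instances of $p_\pi$.
\end{enumerate}
\end{lemma}
\pr (1) Denotations of normal proofs are non-empty. So an element of a
subproof under $\eta$ extends to an element of $\sem\pi$: take $N=\eta(X)$ and
$J=\{\eta(x)\}$ at the rules below it. A repeated index persists in this
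extension. This gives the equivalence. If a Dereliction violates tidiness at
$x$, take $J=\{0,1\}$ there and $J=\{0\}$ at the Promotions above. The two
summands then share an index.

(2) Only the Promotion $x$ and the Derelictions above it can mention $x$.
Conversely, each node of its box is, or descends from, either its own copy or
the copy of a Dereliction flowing into its context. This proves the first
claim. Hence for each move $m$, the set $S(m)$ consists of the names of the
Promotions at or below the rule creating $m$. In particular (e1) and (e2)
hold.

Now unfold the clauses. A rule is used once for each way of selecting,
successively, a member of $J$ at the Promotions below it. An element of
$\sem\pi$ is obtained by freely choosing a set $J$ for each use of a
Promotion, a constructor for each use of a Forall, and a position for each
use of an Identity. Take $k$ at least the size of every $J$, and number each
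$J$ by a subset of $\{1,\dots,k\}$. The choices then become values for the
names of the $O$-moves $(v,g)$ of $p_\pi^k$, unused index names being erased.
This is an admissible substitution $\theta$, and the element obtained is
$p_\pi^k\theta$. Conversely, every admissible $\theta$ specifies such
choices. \epr

\subsection{Soundness}

\begin{proposition}\label{sound}
A well indexed proof of a closed sequent denotes a uniform winning strategy.
\end{proposition}
\pr By Propositions~\ref{norm} and~\ref{invariance}, we may take the proof
$\pi$ to be normal.

{\em Strategy.} We show by induction that every subproof denotes a strategy
under every valuation. For an Identity, each choice in a position $(p,p)$
belongs to Opponent on exactly one side. So a counter-strategy determines a
unique finitely branching tree. Beyond some depth quantifiers are
instantiated only by names, and from there the number of connectives outside
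atoms decreases along each branch. So the tree is finite.

For any other rule, a counter-strategy $E$ for the conclusion fixes $N$ or
$J$, if the rule has one. It induces a counter-strategy for each use of a
premise, by translating addresses. Here the summands of a sum all use the
part of $E$ belonging to their common cell. An element of the conclusion
follows $E$ exactly when its constituents follow the induced
counter-strategies, so there is exactly one.

{\em Uniformity.} By Lemma~\ref{instances}, an element has the form
$p_\pi^k\theta$. Let $\theta'$ be admissible for it. Then
$(p_\pi^k\theta)\theta'=p_\pi^k\theta''$, where $\theta''$ applies $\theta'$
to the values of $\theta$, and $\theta''$ is admissible. The value of a
surviving token name remains a position: it occurs on both sides of an
Identity, so each of its cells is a $\oc$-cell on one side.

{\em Winning.} We show by induction that each schedule for an element of
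$\sem\pi\eta$ has a timing, provided that (t3) is waived for names occurring
in the values of $\eta$. At the root, $\eta$ is empty.

For an Identity, give corresponding nodes on the two sides the same interval.
Choose these intervals recursively. At a multiplicative node or a cell, use
the order scheduled on the one side where it is $\otimes$ or $\oc$. Each
$P$-move then has the same value and interval as an $O$-move.

For the other rules, translate the timings of the premises so that they lie
one after another, in the scheduled order for Tensor and Promotion. For
Promotion, give the copy $i$ an interval surrounding the $i$th timing and
disjoint from the other copies. Give the remaining new nodes, including
cells formed by sums, intervals which surround everything placed so far. A
new $P$-move mentions only names occurring in $\eta$. The names in $N$ or
$i$, for which (t3) is no longer waived, are mentioned by a new $O$-move
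surrounding the whole timing of that premise. \epr

\section{Full Completeness}\label{completeness}

Fix a uniform winning strategy $\sigma$ for a closed sequent $\Gamma$. We
proceed as follows.
\begin{itemize}
\item We show that $\sigma$ has just one simple position $p$, up to renaming,
and that the tokens of $p$ form axiom links.
\item We show that $\sigma$ contains all the expansions of $p$.
\item From the timings of $p^3$ we obtain an acyclicity property of $p$ which
takes boxes into account.
\item We use it to build a proof $\pi$ with $p_\pi=p$.
\end{itemize}

For each $k\geq1$, $\sigma$ contains a generic position with $k$ copies of
each $\oc$-cell: take a counter-strategy which uses different names at
different addresses. In a generic position of $\sigma$, (t3) shows that every
name belongs to a unique $O$-move. By (t1) and (t3), every timing of such a
position satisfies
\begin{equation}\label{inside}
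x\in S(n)\quad\Longrightarrow\quad I(n)\subseteq I(v_x).
\end{equation}
Hence $x\notin S(c_x)$, and no $S(n)$ contains the names of two copies of one
$\oc$-cell.

\subsection{The simple position of a strategy}

The {\em class} of a node is its address with all index names replaced by
$0$.

\begin{lemma}\label{rigid}
In a simple position of $\sigma$, distinct nodes have distinct classes. Any
two simple positions of $\sigma$ differ by a renaming.
\end{lemma}
\pr Let $p,q\in\sigma$ be simple. Let $\theta_0$ send all index names to $0$,
all token names to one token, and all type names of each kind to one name. It
is admissible, since each $\oc$-cell has one copy. So $p\theta_0$ is a
position, which is the first claim. Moreover $p\theta_0$ and $q\theta_0$
follow the same constant counter-strategy, and are therefore equal. Thus
equality of classes is an isomorphism between the forests of $p$ and $q$.

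Let $\rho$ rename each $O$-move of $p$ after the corresponding move of $q$.
Then $p\rho\in\sigma$. Nodes of $p\rho$ and $q$ with the same address have the
same class, so Opponent makes the same choice at both. Hence $p\rho$ and $q$
follow a common counter-strategy, and $p\rho=q$. \epr

From now on, $p$ is a fixed simple position of $\sigma$.

\subsection{Tokens induce Axiom links}

\begin{lemma}\label{links}
The position $p$ satisfies (e1) and (e2). Each of its token names occurs at
exactly one $O$-leaf $u$ and one $P$-leaf $w$, and $S(u)=S(w)$.
\end{lemma}
\pr We have seen (e2). Suppose that in some position of $\sigma$ a name is
mentioned by a $P$-move $m$ and by only one $O$-move $v$. If $x\in
S(v)\setminus S(m)$, erasing $x$ gives a position of $\sigma$ which contains
$m$ but not $v$. This contradicts (t3). So $S(v)\subseteq S(m)$, and in
particular $p$ satisfies (e1).

Let $\phi$ send each type name $X$ to $\lambda\vec Y.(X\vec Y)^\perp$, leaving
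tokens and index names unchanged. It is an involution. For $r\in\sigma$, the
position $r\phi\in\sigma$ has the same forest as $r$, with $O$-leaves and
$P$-leaves exchanged. By (t3) for $r\phi$, each token name at an $O$-leaf of
$r$ also occurs at a $P$-leaf of $r$. Consequently:
\begin{quote}
$(*)$ if the $O$-leaves of $r\in\sigma$ carry distinct tokens, then $r$ has at
least as many $P$-leaves as $O$-leaves.
\end{quote}
Take a counter-strategy followed by $p\phi$, and change its tokens so that
they are all distinct. Let $r\in\sigma$ follow the result. Replacing all
tokens by a single one in $r$ and in $p\phi$ gives two positions of $\sigma$
which follow the same counter-strategy. So $r$ and $p\phi$ have the same
leaves, and $(*)$ for $r$ says that $p$ has at least as many $O$-leaves as
$P$-leaves.

Now send each $P$-leaf of $p$ to the $O$-leaf with the same token name. We saw
that this map is onto, so by counting it is a bijection. The first paragraph,
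applied to $p$ and to $p\phi$, gives $S(u)=S(w)$. \epr

We call these pairs $\{u,w\}$ {\em links}. Note that by (e1),
\begin{equation}\label{down}
x\in S(n)\quad\Longrightarrow\quad S(v_x)\subseteq S(n).
\end{equation}

\subsection{Reduction to a single position}

\begin{proposition}\label{expand}
Every instance of $p$ belongs to $\sigma$.
\end{proposition}
\pr Let $q\in\sigma$ be generic with $k$ copies of each $\oc$-cell. By
uniformity it suffices to show that $q$ is $p^k$, up to renaming.

Number the copies of each $\oc$-cell of $q$ from $1$ to $k$. A {\em selection}
$s$ picks one copy of each $\oc$-cell. Erasing the names of the other copies
gives a simple position $q_s\in\sigma$. It consists of the nodes $n$ such
that all names in $S(n)$ are selected. Every node lies in some $q_s$, because
$S(n)$ never contains two copies of one cell. By Lemma~\ref{rigid}, every node
of $q$ therefore has the class of a unique node of $p$.

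Let $g$ map the index names of $p$ to $\{1,\dots,k\}$. It determines the
selection which picks copy number $g(x)$ at every cell in the class of $c_x$.
Write $q_g$ for the resulting position, and $\psi_g:p\to q_g$ for the renaming
given by Lemma~\ref{rigid}. Each $q_s$ is contained in some $q_g$: it has one
cell in the class of each $c_x$, and we read off $g(x)$ there. So every node
of $q$ has the form $\psi_g(n)$.

The names in $S(\psi_g(n))$ are those of the copies $\psi_g(v_x)$ for $x\in
S(n)$, and $\psi_g(v_x)$ has number $g(x)$. Hence $\psi_g(n)$ lies in $q_h$ if
and only if $g$ and $h$ agree on $S(n)$. In that case it equals $\psi_h(n)$,
which has the same class. Thus $(n,g)\mapsto\psi_g(n)$ is a bijection from the
nodes of $p^k$ to those of $q$. Since each $\psi_g$ is a renaming, parents and
values in $q$ are as prescribed for $p^k$. \epr

\subsection{Winning strategies respect boxes}

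We define a directed multigraph $D$. Its vertices are the nodes of $p$, with
the two leaves of each link identified. It has the following edges.
\begin{description}
\item[(a)] An edge from each node to each of its children.
\item[(b)] An edge from each $\forall$-node to each $\exists$-node mentioning
its name, and from $v_x$ to each copy $m$ of a $\wn$-cell with $x\in S(m)$.
\item[(c)] An edge $u\to v_x$ whenever there is an edge $u\to m$ of type (a)
or (b) with $x\in S(m)\setminus S(u)$.
\end{description}
Edges of type (c) say that whatever points into a box points to the whole
box. By Lemma~\ref{links} and (\ref{down}), $S$ is well defined on vertices,
and does not decrease along edges of types (a) and (b). A $\otimes$-node has
just its two outgoing edges of type (a). Observe that $D$ depends only on the
shadow of $p$.

\begin{lemma}\label{middle}
Choose an order on the two outgoing edges of each $\otimes$-vertex. There are
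non-empty compact intervals $I(n)$, for $n\in D$, such that:
\begin{enumerate}
\item $I(w)\subseteq I(u)$ for every edge $u\to w$, properly so for types (a)
and (c);
\item the targets of the two edges out of a $\otimes$-vertex have disjoint
intervals, in the chosen order.
\end{enumerate}
\end{lemma}
\pr Schedule $p^3\in\sigma$ by ordering each tensor $(n,g)$ as chosen for $n$,
and the copies of each $\oc$-cell as $1,2,3$. Let $K$ be a timing. Put
$I(n)=K(n,\mathbf 2)$, where $\mathbf 2$ is the constant function. For a link
use its $P$-leaf, whose interval lies within that of its $O$-leaf by (t3).
Then (2) follows from (t2).

If $u\to m$ has type (a) or (b), then $K(m,g)\subseteq K(u,g)$ for all $g$, by
(t1), (t3) and (\ref{inside}). This gives (1) for these types. Suppose
moreover that $x\in S(m)\setminus S(u)$. Let $g_j$ send $x$ to $j$ and all
other names to $2$. Then $(u,g_j)=(u,\mathbf 2)$, so
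\[ \varnothing\neq K(m,g_j)\subseteq I(u)\cap K(v_x,g_j)\qquad(j=1,2,3). \]
The nodes $(v_x,g_j)$ are the three copies of the cell $(c_x,\mathbf 2)$. So
the interval $I(u)$ has points strictly before and strictly after
$K(v_x,g_2)=I(v_x)$, and hence contains it properly. \epr

A {\em switching} of $D$ keeps both outgoing edges of each $\otimes$-vertex,
and at most one outgoing edge of every other vertex.

\begin{proposition}\label{acyclic}
$D$ has no directed cycle, and no switching of $D$ has an undirected cycle.
\end{proposition}
\pr By Lemma~\ref{middle}, a directed cycle could use only edges of type (b).
But these all lead from $O$-moves to $P$-moves.

Suppose that a switching contains a simple undirected cycle. Call a vertex of
the cycle a {\em peak} if both its edges on the cycle are outgoing. Peaks are
$\otimes$-vertices, and there is at least one since the cycle is not
directed. List them in cyclic order as $t_1,\dots,t_n$, with subscripts taken
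modulo $n$. Between $t_j$ and $t_{j+1}$ the cycle consists of two directed
paths which meet at a vertex $z_j$. At $t_j$, order the edge towards $z_{j-1}$
before the edge towards $z_j$. Lemma~\ref{middle} then puts $I(z_{j-1})$
strictly before $I(z_j)$ for every $j$, which is impossible. \epr

Put $B_x=\{n\in D\mid x\in S(n)\}$. Every vertex of $B_x$ can be reached from
$v_x$ by edges of types (a) and (b).

\begin{lemma}\label{box}
No edge leaves $B_x$. If an edge enters $B_x$ from a vertex $u\notin B_x$,
then there is an edge $u\to v_x$.
\end{lemma}
\pr For an entering edge of type (a) or (b), the second claim is the
definition of type (c). An entering edge $u\to v_y$ of type (c) arises from
some $u\to m$ with $y\in S(m)$. Then $x\in S(v_y)\subseteq S(m)$, so the
previous case applies to $u\to m$.

An edge leaving $B_x$ would be an edge $u\to v_y$ of type (c), arising from
some $u\to m$ with $m\in B_x\cap B_y$. Take a directed path from $v_y\notin
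B_x$ to $m$. It enters $B_x$ from some vertex $u'$, so there is an edge $u'\to
v_x$. We get a directed closed walk through $v_y,u',v_x,u$, contrary to
Proposition~\ref{acyclic}. \epr

\subsection{Sequentialisation}

We use the theorem of Fleury and Retor\'e~\cite{FR94}: {\em a cut-free
multiplicative proof structure whose Danos--Regnier switching graphs are all
acyclic is the structure of a proof in MLL+MIX.}

Call a set $U$ of vertices {\em closed} if no edge leaves it, and regard it as
an induced subgraph of $D$. A {\em source} of $U$ is a vertex with no incoming
edge in $U$. Every non-empty $U$ has one.

\begin{lemma}\label{split}
Let $U$ be closed, non-empty and connected, and suppose that all its sources
are $\otimes$-vertices. Then deleting some source leaves two components, each
containing one of its children.
\end{lemma}
\pr Choose a {\em principal} incoming edge for each vertex which is not a
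source. Take a fresh atom $\beta_e$ for each other edge $e$ of $U$. Define
multiplicative formulas $G_w,F_w$ by recursion from the sinks. An edge
$e:w\to w'$ contributes $F_{w'}$ if it is principal, and $\beta_e$ otherwise.
Let $G_w$ combine the contributions of the edges out of $w$, by $\otimes$ if
$w$ is a $\otimes$-vertex and by $\parc$ otherwise. For a sink let
$G_w=\beta_w^\perp\parc\beta_w$, with $\beta_w$ fresh. Let $F_w$ be the tensor
of $G_w$ with the literals $\beta_e^\perp$ for the non-principal edges $e$
into $w$.

The formulas $F_r$, for $r$ a source, contain each atom once with each sign,
and so determine a proof structure. Consider any of its switching graphs. In
each tree of Pars combining the contributions at a vertex $w$, one
contribution stays attached to the root, and the rest of that tree consists
of dead ends. The formulas $G_w$ at sinks are dead ends too. Delete these, and
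contract the remaining connectives introduced for each $w$ to a point. We
obtain a switching of $U$, up to subdivision of edges. So the switching graph
is acyclic, and the structure comes from a proof.

The structure is connected, since $U$ is, and all its conclusions are
tensors. Apart from Mix rules with an empty premise, the proof therefore ends
with a Tensor introducing some $F_r$. Deleting this tensor separates its
premises, so deleting $r$ separates its children. \epr

\begin{proposition}\label{sequentialise}
There is a tidy normal indexed proof $\pi$ of $\Gamma$ with $p_\pi=p$. Apart
from its indexing, $\pi$ can be chosen to depend only on the shadow of $p$.
\end{proposition}
\pr For closed $U$, the {\em top nodes} of $U$ are the nodes of $p$ which lie
in $U$ and have no parent in $U$. Let $\Gamma_U$ be the sequent of their
formulas, where a copy stands for the formula $\oc A$ or $\wn A$ of its cell.
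By induction on the size of $U$, we build a proof of $\Gamma_U$ which creates
exactly the moves in $U$, with their given values.

If $U$ is empty, use Mix0. If it is disconnected, use Mix. If it is connected
and all its sources are $\otimes$-vertices, use Lemma~\ref{split} and Tensor.
Otherwise $U$ is connected and has a source $r$ of another sort. If $r$ is a
link, then $U=\{r\}$ and we use Identity. In the remaining cases we extend
the proof for $U\setminus\{r\}$.
\begin{itemize}
\item If $r$ is a $\parc$-node, an $\exists$-node or a copy of a $\wn$-cell,
apply Par, Exists or Dereliction.
\item If $r$ is a $\wn$-cell, contract the formulas of its copies, or apply
Weakening if it has none. If $r$ is a $\oc$-cell, no rule is needed.
\item If $r$ is a $\forall$-node with value $X$, apply Forall. Suppose that
$X$ were free in the formula of a top node of $U$. As $\Gamma$ is closed, some
proper ancestor of that node would be $r$ or an $\exists$-node mentioning
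$X$. All such nodes lie in $U$, by the edges of type (b). But no proper
ancestor of a top node lies in $U$, since $U$ is closed.
\item If $r=v_x$, then $B_x\subseteq U$ since $U$ is closed. By
Lemma~\ref{box}, and since $v_x$ is a source, no edge joins $B_x$ to the rest
of $U$. So $U=B_x$. Every top node is therefore a copy whose index mentions
$x$. Apart from $v_x$, these are copies of $\wn$-cells. So Promotion $x$
applies, and the Derelictions flowing into its context mention $x$.
\end{itemize}
Whenever the construction branches, there are no edges between the branches.
So each edge entering $U$ starts at a vertex which is dealt with lower down
on the same branch. By the edges of type (b), every name in a witness or an
index belongs to a rule below it, as required. Taking $U=D$ gives $\pi$.
Player's indices were used only to label the Derelictions. \epr

\subsection{Main result}

\begin{theorem}[Full and Faithful Completeness]\label{full}
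Let $\Gamma$ be a closed sequent of \LL.
\begin{enumerate}
\item The uniform winning strategies for $\Gamma$ are exactly the denotations
of its well indexed normal proofs.
\item Two such proofs have the same proof net if and only if their
denotations are equal up to reindexing.
\end{enumerate}
\end{theorem}
\pr (1) One direction is Proposition~\ref{sound}. For the other, given
$\sigma$, take $\pi$ from Proposition~\ref{sequentialise}. By
Lemma~\ref{instances} and Proposition~\ref{expand}, $\sem\pi\subseteq\sigma$.
In particular the elements of $\sem\pi$ are positions, so $\pi$ is well
indexed. Then $\sem\pi$ is a strategy, and hence equals $\sigma$.

(2) By Lemma~\ref{instances}, the boxes of $\pi$ and the sets $S(n)$ determine
each other. So the net of $\pi$ carries the same information as the shadow of
$p_\pi$ up to renaming. The admissibility of $\theta$, and the shadow of
$p_\pi^k\theta$, depend only on $k$, $\theta$ and the shadow of $p_\pi$. Thus
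proofs with the same net have denotations which are equal up to reindexing.

Conversely, let $\sem\pi\approx\sem{\pi'}$. Then $p_\pi$ has the same shadow as
some $q\in\sem{\pi'}$. Shadows retain all $O$-moves, so $q$ is simple. By
Lemma~\ref{rigid} it is a renaming of $p_{\pi'}$, and the nets agree. \epr

Every normal proof can be well indexed, so this is the bijection of
Theorem~\ref{intro}. The proof also shows that uniformity and winning force a
strategy to have a finite description.

\begin{cor}
A uniform winning strategy is the set of instances of any one of its simple
positions.
\end{cor}

For strategies $\sigma$ on $A^\perp,B$ and $\tau$ on $B^\perp,C$, put
\[ \sigma;\tau=\{(a,c)\mid(\exists b)\ (a,b)\in\sigma,\ (b,c)\in\tau\}. \]

\begin{theorem}\label{cat}
Closed formulas and uniform winning strategies form a category under
relational composition, and $\approx$ is a congruence on it. The quotient is
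isomorphic to the category of cut-free proof nets, composed by cut
elimination.
\end{theorem}
\pr The diagonal relation is the denotation of the Identity, and relational
composition is associative. Write $\sigma=\sem\pi$ and $\tau=\sem\rho$, with
$\pi$ and $\rho$ given by Proposition~\ref{sequentialise}. Their cut is well
indexed and denotes $\sigma;\tau$, which is therefore a uniform winning
strategy. If the cut reduces to a normal proof $\nu$, then by
Proposition~\ref{invariance} the net of $\sigma;\tau$ is that of $\nu$.

Replacing $\sigma$ and $\tau$ by strategies equal to them up to reindexing
changes only the indexings of $\pi$ and $\rho$. The same $\nu$ then serves, so
$\approx$ is a congruence by Theorem~\ref{full}. Finally, take any normal
proofs of two composable nets, and index them well. By
Proposition~\ref{invariance}, any normal form of their cut denotes the
composite of their denotations. So cut elimination is well defined on nets,
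and agrees with composition in the quotient. \epr

\section{Additives and units}\label{additives}

The remaining connectives have the familiar definitions
\[ A\oplus B=\forall X.\,\oc(A\multimap X)\multimap\oc(B\multimap X)\multimap X,
\qquad \mathbf 1=\forall X.\,X\multimap X,\qquad \mathbf 0=\forall X.\,X, \]
where $A\multimap B=A^\perp\parc B$. Their duals define $\&$, $\perp$ and
$\top$. Write $A^\circ$ for the result of expanding these definitions in $A$.

\begin{cor}
A closed formula $A$ is provable in full second-order Linear Logic with Mix
and Mix0 if and only if the second-order game $A^\circ$ has a uniform winning
strategy.
\end{cor}
\pr In the full logic each connective is provably equivalent to its
definition. So a strategy for $A^\circ$ gives a proof of $A$, by
Theorem~\ref{full}.

Conversely, we must derive the rules for the defined connectives. Those for
$\oplus$ and $\mathbf 1$ are immediate. For a context $\Gamma$, let
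$G={\parc}\Gamma$; if $\Gamma$ is empty, let $G=\wn\oc\mathbf 0$. In both cases
$\vdash\Gamma,G^\perp$ is provable, and $\vdash G,\Delta$ follows from
$\vdash\Gamma,\Delta$. The rules for $\&$, $\perp$ and $\top$ in context
$\Gamma$ are then obtained by taking $G$ as the witness for the existential
quantifier. \epr

The products obtained in this way are weak: we do not claim surjective
pairing. We leave open how to extend the model to primitive additives with
their full equational theory, and how to refine it so as to refute MIX.

\section{Related Work}\label{related}

\subsection{Propositional Linear Logic}

Our theorem is patterned on that of~\cite{AJ94}, and so is the plan of first
extracting links from uniformity and then acyclicity from winning. The games
themselves are different. Many fully complete models of the multiplicatives
are now known; see~\cite{DHPP26} for a recent account. Our definition of a
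strategy by unique outcomes follows Loader's totality spaces~\cite{Loa94}.

Abramsky and Melli\`es~\cite{AM99} added the additives, and
Melli\`es~\cite{Mel05} treated all of propositional Linear Logic. His result
has primitive additives and no MIX, and is not subsumed by ours. It does not
cover quantifiers, and it passes through a quotient of innocent strategies.
Basaldella and Faggian~\cite{BF11} proved full completeness for a polarised,
constant-only fragment with exponentials.

\subsection{Polymorphism}

Playing a type as a move is the idea of Hughes' hypergames, which are fully
complete for System $F$~\cite{Hug97,Hug06}. As there, the types which may be
played here are finite objects. Hughes builds uniformity in by copycat
expansion, whereas we derive the links from closure under substitution.
Murawski and Ong~\cite{MO01} applied his technique to affine polymorphism.
Models in which quantifiers are intersections are fully complete at ML
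types~\cite{AL05,AJ05}, and Ludics~\cite{Gir01} at $\Pi^1$ formulas of a
polarised logic without exponentials. We know of no earlier full completeness
theorem at all formulas of a classical linear logic with both exponentials
and impredicative quantifiers.

\subsection{Copies and boxes}

Indexing copies by terms comes from the Geometry of
Interaction~\cite{Gir95}, and working up to reindexing from~\cite{AJM00}.
Mazza~\cite{Maz12} recovers $\lambda$-terms as uniform infinitary affine
terms. Our interpretation of proofs is a form of Girard's
experiments~\cite{Gir87}. Experiments with $k$ copies of every box were used by
Tortora de Falco~\cite{TdF03} and, in a refined form, by de
Carvalho~\cite{dC18}, to recover a given net from its denotation. The problem
here is to show that there is a net at all.

\subsection{Scheduling}

Melli\`es and Mimram~\cite{MM07} test a strategy by scheduling each tensor as
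``before'' or ``after'', and we have taken that idea from them. They observe
that their test detects only directed cycles, and propose a stronger one which
synchronises directly dependent moves. Timings synchronise by containment of
intervals. This allows one $O$-move to serve several $P$-moves made at
different times, as quantifiers and boxes require. The convexity of intervals
is then what yields the boxes, in Lemma~\ref{middle}.

\end{document}
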